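# Meromorphic Solutions of Open WDVV Equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The open WDVV equations attach to a Frobenius potential a second potential $F^o$, which depends on an extra variable $s$. F. Sheng found a Laurent polynomial solution for $H_3$ and a power series solution for $A_2^{(1)}$. For all irreducible semisimple Frobenius manifolds, we classify the quasihomogeneous solutions for which $\partial F^o/\partial s$ is a nonlinear meromorphic function of $s\in\mathbb C$. This function is always rational, trigonometric or elliptic, and it lies in one of three infinite series or six sporadic families. Sheng's $H_3$ family is the only non-crystallographic one in dimension greater than two. We also sum Sheng's series in closed form.

## 1 Introduction

Let $F(t^1,\dots,t^N)$ be an analytic function such that $\eta_{\alpha\beta}=F_{1\alpha\beta}$ is constant and non-degenerate. Put $c_{\alpha\beta}^\gamma=\eta^{\gamma\mu}F_{\alpha\beta\mu}$. Subscripts on potentials denote derivatives, and repeated Greek indices are summed. The WDVV equations are
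$$c_{\alpha\beta}^\mu c_{\mu\gamma}^\delta=c_{\gamma\beta}^\mu c_{\mu\alpha}^\delta. \tag{1}$$
A solution with an Euler field $E$ of charge $d$ defines a Frobenius manifold with unit $e=\partial/\partial t^1$ [8]. Put $\nu=(1-d)/2$. The open WDVV equations of A. Horev and J. P. Solomon [14], for a function $F^o(t,s)$, are
$$c_{\alpha\beta}^\mu F^o_{\mu\gamma}+F^o_{\alpha\beta}F^o_{s\gamma}=c_{\gamma\beta}^\mu F^o_{\mu\alpha}+F^o_{\gamma\beta}F^o_{s\alpha}, \tag{2}$$
$$c_{\alpha\beta}^\mu F^o_{\mu s}+F^o_{\alpha\beta}F^o_{ss}=F^o_{s\alpha}F^o_{s\beta}. \tag{3}$$
As in [5, 21], we impose
$$EF^o+\nu sF^o_s=(1+\nu)F^o+(\text{an affine function of }t,s), \tag{4}$$
$$F^o_{1\alpha}=0,\qquad F^o_{1s}=1. \tag{5}$$

A. Basalaev and A. Buryak [5] show that, among the finite irreducible Coxeter groups, polynomial solutions exist only for $A_N$, $B_N$ and $I_2(l)$. They also give a solution with a pole for $D_N$. F. Sheng [21] adds a solution with a pole for $H_3$, and a recursively defined series for the extended affine Weyl group $A_2^{(1)}$.

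A. Alcolado [2] reduces the equations to a condition on $F^o_s$. G. F. de Almeida [3], A. Basalaev and A. Rarovskii [6] and S. Ma [17, 18] obtain solutions from the superpotentials of Hurwitz spaces. A. Proserpio and I. Strachan [19] obtain implicit solutions in type $E$. Local superpotentials are produced by B. Dubrovin's inversion of periods [9]; see also [4, 12]. For trigonometric and elliptic superpotentials attached to Weyl groups, see [7, 10, 11].

Thus local solutions are plentiful, but they are usually multivalued in $s$. We call a solution *meromorphic* if $F^o_{sss}\not\equiv0$ and, for each $t$ in an open set, the function $f_t=F^o_s(t,\cdot)$ extends meromorphically to $\mathbb C$. No growth condition is imposed, and $F^o$ itself may contain logarithms.

In this paper we find all pairs $(F,F^o)$ with $F$ semisimple and irreducible and $F^o$ meromorphic. The result is Proposition 2.1. Many families in the list are familiar from the works above, and the main new statement is that the list is complete. Sections 3–5 contain the proof. Section 6 returns to the two solutions of [21].

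## 2 Open solutions related to irreducible Frobenius manifolds

### 2.1 Periods

We recall standard facts from [8, Lecture 3] and [9, Lecture 5]. We work on a small polydisc $M$ with pairwise distinct canonical coordinates $u_1,\dots,u_N$, and shrink it around a generic point when needed. With $\partial_i=\partial/\partial u_i$ and $t_1=\eta_{1\alpha}t^\alpha$, we have
$$e=\sum\partial_i,\qquad E=\sum u_i\partial_i,\qquad \eta=\sum\eta_i\,du_i^2,\qquad \eta_i=\partial_it_1 .$$
For $i\ne j$ put
$$L_{ij}=\partial_i\partial_j-(\partial_j\log\sqrt{\eta_i})\,\partial_i-(\partial_i\log\sqrt{\eta_j})\,\partial_j .$$
Conversely, non-vanishing functions $\eta_i(u)$ define a Frobenius manifold of charge $d$ if they satisfy the Darboux–Egorov system
$$\partial_j\eta_i=\partial_i\eta_j,\qquad L_{jk}\sqrt{\eta_i}=0\quad(i,j,k\text{ distinct}),\qquad e\eta_i=0,\qquad E\eta_i=-d\,\eta_i. \tag{6}$$

A *period* is a solution $p(t,\lambda)$ of
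$$L_{ij}p=0,\qquad ep+p_\lambda=0,\qquad Ep+\lambda p_\lambda=\nu p. \tag{7}$$
The first equation says that the Hessian of $p$ is diagonal in the canonical frame. Given the second, it is equivalent to
$$p_{\alpha\beta}=-c_{\alpha\beta}^\gamma p_{\gamma\lambda}. \tag{8}$$

Periods form a finite-dimensional space. Their gradients satisfy a Fuchsian system in $\lambda$, whose residue at $u_i$ has rank one and trace $-1/2$. The pairing
$$(p,q)=\sum_i(\lambda-u_i)\,\eta_i^{-1}\,\partial_ip\,\partial_iq \tag{9}$$
is constant. Fix disjoint paths from a base point to the $u_i$, numbered in cyclic order. Near $\lambda=u_i$, every period $q$ is holomorphic in $t$ and $\sqrt{\lambda-u_i}$. Its odd part is $\frac12(q,\rho_i)\rho_i$, where $\rho_i$ is a period with
$$\rho_i=\sqrt{8\eta_i(\lambda-u_i)}\,\bigl(1+O(\lambda-u_i)\bigr),\qquad(\rho_i,\rho_i)=2. \tag{10}$$
So the monodromy group $\Gamma$ is generated by the reflections $r_iq=q-(q,\rho_i)\rho_i$.

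The matrix $G_{ij}=(\rho_i,\rho_j)$ is the symmetrized Stokes matrix. We call $F$ *irreducible* if the graph that joins $i$ and $j$ when $G_{ij}\neq0$ is connected. We assume this from now on.

Let $R$ be the span of the $\rho_i$, and let $R_0$ be the kernel of the pairing on $R$. An invariant subspace that contains one $\rho_i$ contains all of them. Hence $R/R_0$ is an irreducible $\Gamma$-module. For the same reason, the differences of the branches of a non-invariant period span $R$, and each $r_i$ moves some branch.

The next lemma combines the constructions of [2] and [9]. We include a proof for completeness.

**Lemma 2.1.** *Let $F^o$ solve (2)–(5) with $F^o_{ss}\ne0$. After adding a multiple of $s$ to $F^o$, the local inverse $s=p(t,\lambda)$ of $\lambda=F^o_s$ is a period. Every period with $p_\lambda\neq0$ comes from a solution, unique up to an affine function of $t$.*

*Proof.* Put $f=F^o_s$. By (4), after adding a constant to $f$ we have $Ef+\nu sf_s=f$. Together with $ef=1$, this gives the last two equations of (7). The Legendre transform $\Phi=\lambda p-F^o(t,p)$ satisfies
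$$\Phi_\lambda=p,\qquad \Phi_{\alpha\beta}=-F^o_{\alpha\beta}+f_\alpha f_\beta/f_s .$$
Since $p_\gamma=-f_\gamma/f_s$, equation (3) is equivalent to
$$\Phi_{\alpha\beta}=-c_{\alpha\beta}^\gamma p_\gamma. \tag{11}$$
Its $\lambda$-derivative is (8).

Conversely, (1) and (8) are the compatibility conditions for (11) together with $\Phi_\lambda=p$. So a period gives a solution of (3). By (3), the left side of (2) equals
$$(f_\alpha f_\beta f_\gamma-c_{\alpha\beta}^\mu c_{\mu\gamma}^\delta f_\delta)/f_s,$$
which is symmetric. Condition (5) follows from $ef=1$ and (3). Finally, $(E+\lambda\partial_\lambda-1-\nu)\Phi$ has zero $\lambda$-derivative and zero Hessian in $t$, which gives (4). ∎

### 2.2 The classification

Let $f$ be a non-constant meromorphic function on $\mathbb C$, and let $\Lambda$ be the group of all translations that preserve it. Let $\Sigma$ be the compactification of $\mathbb C/\Lambda$, obtained by adding one, two or no *ends*.

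We call $f$ a *Weierstrass function* if it is meromorphic on $\Sigma$ and has poles at the ends. It is then rational, trigonometric or elliptic. Critical points are counted on $\Sigma$, and poles are not counted as critical points.

The table lists Weierstrass functions with simple critical points and exactly $N\ge1$ distinct critical values. Here $T_l$ is the Chebyshev polynomial and $\wp=\wp(s;\tau)$.

| Type | $f$ | $N$ |
|---|---|---|
| $A$ | distinct critical points have distinct values | any |
| $BD$ | $f$ is even, and critical points with equal values are equal or opposite; $u+as^2+bs^{-2}$ with $ab\ne0$ is omitted | any |
| $I_2(l)$, $l\ge3$ | $u+aT_l(s)$ or $u+a(s^l+s^{-l})$ | 2 |
| $G_2$ | $u+\left(a_1\sinh s+a_2\tanh\frac s2\right)^2$ | 3 |
| $G_2$ | $u+\left((a_1\wp+a_2)/\wp'\right)^2$ | 4 |
| $B_3$ | $u+\left(s^3+as+b/s\right)^2$ | 3 |
| $B_3$ | $u+\left(a_1\sinh s+a_2\tanh\frac s2+b\coth\frac s2\right)^2$ | 4 |
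| $B_3$ | $u+\left((b\wp^2+a_1\wp+a_2)/\wp'\right)^2$ | 5 |
| $H_3$ | $u+s^{-2}\left[(s^2-A)^5(s^2-5A)+10B(s^2-A)^3+5B^2\right]$ | 3 |

**Proposition 2.1.**

1. *Let $F$ be semisimple and irreducible, and let $F^o$ be a meromorphic solution of (2)–(5), normalized as in Lemma 2.1. For generic $t$, the function $f_t$ appears in the table after an affine change of $s$. Its critical values are $u_1,\dots,u_N$.*

2. *Every function in the table, after an affine change of $s$, lies in a family $f^0(u,s)$ that is the $s$-derivative of a solution. The underlying Frobenius manifold $(M^0,\eta^0)$ is semisimple and irreducible. We call this pair the model of the family.*

3. *The pair in part 1 is obtained from its model by*
$$\eta=\mathrm{const}\cdot c^2\eta^0,\qquad f_t(s)=f^0\Bigl(u,\frac{s-h}{c}\Bigr),\qquad \frac1c=\alpha t_1^0+\beta. \tag{12}$$
*Here $\alpha,\beta$ are constants, $ec=0$, and $Ec/c$ is constant. The function $h$ is affine in the flat coordinates, with $eh=0$ and $Eh=\nu h$.*

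For $\alpha\ne0$, the change of metric in (12) is Dubrovin's inversion symmetry [8, Appendix B]. So the table lists all pairs up to scaling, inversion and shifts of $s$.

**Corollary 2.1.** *If a meromorphic solution exists, then $G$ is positive semidefinite, and $d=1$ or $d=1\pm2/k$ for a positive integer $k$. Moreover, $\Gamma$ acts on $R/R_0$ as a finite Coxeter group of type $A$, $B$, $D$, $I_2$ or $H_3$.*

In particular, there is no meromorphic solution for the Coxeter groups $E_6,E_7,E_8,F_4,H_4$, or for the extended affine Weyl groups of types $E_6,E_7,E_8,F_4$ [10]. There is none for the quantum cohomology of $\mathbb P^n$ with $n\ge2$, whose Stokes matrix has entries $\pm\binom{n+1}{j-i}$ [13].

## 3 Admissible functions

Let $f$ be a Weierstrass function of degree $n\ge2$ on $\Sigma$, with $N$ critical values. Let $O$ be the set of branches of $(f^{-1})'$. There are exactly $n$ of them, because two branches of $f^{-1}$ with the same derivative differ by an element of $\Lambda$.

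We call $f$ *admissible* if:

- the local monodromies $r_1,\dots,r_N$ act on the span of $O$ as reflections of order two;
- the group $W$ that they generate is irreducible on the span $V$ of their $(-1)$-eigenvectors.

In addition we require that $W$ be a finite Coxeter group with reflection representation $V$. The critical points of such a function are simple.

**Proposition 3.1.** *Up to affine changes of $s$, the admissible functions are exactly those in the table.*

### 3.1 The functions in the table

In type $A$ the $r_i$ are transpositions. In type $BD$ they are reflections in a signed permutation group. The only reducible possibility is $D_2$, and it gives the omitted function. In type $I_2(l)$ the branches of $f^{-1}$ span $\langle\cos\theta,\sin\theta\rangle$, where $\lambda-u$ is proportional to $\cos l\theta$.

In types $G_2$ and $B_3$ we have $f=u+y^2$, with $y$ odd of degree 3 or 4. The branches are $\pm s_j$, where $y(s_j)=\sqrt{\lambda-u}$, and $\sum ds_j=0$. Around a critical value other than $u$, two of the $s_j$ are exchanged. Around $u$ the monodromy is $ds_j\mapsto-ds_{\pi(j)}$, where $\pi$ is the action of $s\mapsto-s$ on the zeros of $y$. Since $\pi$ has two cycles, this is a reflection.

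For $H_3$ we use Jacobi's sextic [16, Part II]. Let $\pm a$ run over the vertices of an icosahedron. There are basic invariants $A,B,C$ of $H_3$, of degrees $2,6,10$ in $x\in\mathbb C^3$, such that the six numbers $z=(a,x)^2$ are the roots of
$$(z-A)^5(z-5A)+10B(z-A)^3+5B^2=Cz. \tag{13}$$
So the branches of $f^{-1}$ are $(a,x)$, with $A,B$ fixed and $C=\lambda-u$. The discriminant of $H_3$ is cubic in $C$. Hence the three critical values are transversal intersections with it, and the local monodromies are reflections.

In each row given by a formula, the number of essential parameters is $N$. Only finitely many coverings of a given degree have given branch points. So generic parameters give $N$ critical values, and a small motion of these values stays in the same row.

### 3.2 General constraints

Now let $f$ be admissible. Let $w$ be the monodromy at $\infty$, and let $n_\infty$ be its number of cycles on $O$. Put $r=\dim V$ and $m=\dim V^w$, and let $g\in\{0,1\}$ be the genus of $\Sigma$.

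For $g=0$ we define a linear function $v$ on the span of $O$ by a limit along a ray.

- If $f$ is rational with a pole of order $k$ at $\infty$, put $v(a)=\lim\lambda^{1-1/k}a(\lambda)$. It is nonzero on exactly one cycle of $w$, of length $k$. It is an eigenvector of $w$ with eigenvalue of order $k$.
- If $f$ is trigonometric, put $v(a)=\lim\lambda a(\lambda)$. It is $w$-invariant and nonzero on exactly two cycles.

If $k=1$, the translates of $v$ show that the branches are linearly independent. Then the $r_i$ are transpositions, and $f$ has type $A$.

In all other cases the sum of the branches is entire and tends to zero, so it vanishes. Thus $O$ is an orbit in $V$, and $m\geq1$ in the trigonometric case. Let $H$ be the stabilizer of a point $a\in O$.

If $O=-O$, then $a\mapsto-a$ induces an automorphism of $\Sigma$ that preserves $f$ and reverses $ds$. So $f$ is even after a translation. A simplex $O$ therefore gives type $A$, and a cross-polytope gives type $BD$. We exclude these two orbits below.

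For a nontrivial irreducible $W$-module $Y$, put
$$\delta(Y)=\sum_i\operatorname{codim}Y^{r_i}+\operatorname{codim}Y^w-2\dim Y .$$
By the Chevalley–Weil formula, this is the multiplicity of $Y$ in $H^1$ of the Galois closure of $f$. Hence $\delta(Y)\ge0$ and $2g=\sum_Y\delta(Y)\dim Y^H$. If $g=1$, then $ds$ and $d\bar s$ give two copies of $V$. So $\delta(V)=2g$ in both genera, and we obtain
$$N=r+m+2g,\qquad \delta(Y)=0\quad\text{if }Y\not\cong V\text{ and }Y^H\neq0. \tag{14}$$
Let $\iota(r_i)$ be the number of 2-cycles of $r_i$ on $O$. The Riemann–Hurwitz formula reads
$$n_\infty=\sum_i\iota(r_i)-n+2-2g. \tag{15}$$

### 3.3 $I_2(l)$ case

Here $n=2l$ or $n=l$.

Let $n=2l$. Then (14) and (15) give $n_\infty=2+lm+(2l-2)g$. Either $n_\infty\le l$, or $w=1$ and $(n_\infty,m)=(2l,2)$. This forces $m=g=0$. So $f$ is a rational dihedral Galois covering with two poles of order $l$, and $f=u+a(s^l+s^{-l})$.

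Let $O$ be a regular $l$-gon, $l\ge5$. There are three possibilities.

*$g=m=0$.* Then $w$ is an $l$-cycle by (15). So $f$ is a polynomial with simple critical points and two critical values, which gives $u+aT_l(s)$.

*$g=0$, $m\ge1$.* Then $w^2=1$, so $v$ is nonzero on at most four vertices. It vanishes on at most two. Hence $f$ is trigonometric, $l\le6$, and $w$ is a reflection whose axis is spanned by $v$. For $l=5$ such a $v$ vanishes on no vertex, which is impossible. So $l=6$, and $w$ fixes no vertex.

*$g=1$.* Let $V_j$ be the irreducible plane representation in which the rotation angles of $V$ are multiplied by $j$. Then $V_j^H\ne0$ and $\delta(V_j)=m+\operatorname{codim}V_j^w$. From $\delta(V_2)=0$ we get $w=-1$, so $l$ is even. For $l\ge8$ we would have $\delta(V_3)>0$. So $l=6$.

We treat the two hexagon cases in Section 3.6.

### 3.4 $A_r$, $B_r$ and $D_r$ cases

From now on $r\ge3$. The module $\wedge^2V$ is irreducible and is not isomorphic to $V$. We have
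$$\delta(\wedge^2V)=(N-r)(r-1)+\operatorname{codim}(\wedge^2V)^w .$$
This can vanish only if $N=r$ and $w=-1$. A product of $r$ reflections equals $-1$ only if their roots are mutually orthogonal, which contradicts irreducibility.

So $(\wedge^2V)^H=0$ by (14), and $\dim V^H=1$. Since $H$ is parabolic, we may identify $O$ with the orbit of a fundamental weight of length one.

We will use the following count. A permutation of $l$ letters with $b$ cycles, of lengths $l_i$, has
$$\sum_i\lfloor l_i/2\rfloor+\sum_{i<j}\gcd(l_i,l_j)\le bl/2 \tag{16}$$
cycles on unordered pairs. The inequality is strict for odd $l$.

*Type $A_{l-1}$.* For $l=4$ all fundamental orbits have been treated. Let $l\ge5$, and let $O$ consist of the $j$-element subsets, $2\le j\le l-2$. The module $Y$ of the partition $(l-2,2)$ has $Y^H\ne0$. It is the difference of the permutation modules on pairs and on letters. So $\dim Y=l(l-3)/2$ and $\operatorname{codim}Y^{r_i}=l-3$.

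If $w$ has $b$ cycles on the letters, then $N\ge l+b-2$, and $\dim Y^w\le bl/2-b$ by (16). Therefore
$$2\delta(Y)\ge(l-4)(l-3+b)>0,$$
contrary to (14).

*Types $B_r$ with $r\ge4$, and $D_r$ with $r\ge5$.* The vector $a$ has at least two nonzero coordinates. So the irreducible module $Y=\langle x_ix_j:i<j\rangle$ has $Y^H\ne0$.

Let $N'$ of the $r_i$ be sign changes. They have codimension $r-1$ on $Y$, and the other reflections have codimension $r-2$. Let $b$ be the number of cycles of the image of $w$ in $S_r$. The inequality $\delta\ge0$ for the standard module of $S_r$ gives $b\le N-N'-r+2$. By (16), $\dim Y^w\le br/2$. Therefore
$$2\delta(Y)\ge r(r-5)+(N-r)(r-4)+N'(r+2).$$
The inequality is strict for $r=5$, and $N'\ge1$ for $B_4$. So again $\delta(Y)>0$.

### 3.5 Exceptional cases

We now treat all remaining orbits except the cube of $B_3$.

By Schur's lemma, the squared lengths of the projections of the points of $O$ to a real $j$-dimensional subspace add up to $nj/r$. So the subspace contains at most $nj/r$ points of $O$, and at least $nj/r$ points are not orthogonal to it. In particular,
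$$\iota(r_i)\ge\frac n{2r},\qquad n_\infty\le\frac n2+\frac{mn}{2r},\qquad n_\infty\le\frac n2+1\ \text{ if }m=1. \tag{17}$$

Let $\iota_0$ be the sum, and $\iota_1$ the minimum, of $\iota$ over the simple reflections. A generating set of reflections has at least as many members in each conjugacy class as the simple system. For $B_3$ and $F_4$ this follows from the quotients $S_3\times\mathbb Z_2$ and $S_3\times S_3$. So (14) and (15) give
$$n_\infty\ge n_0+\iota_1m+(2\iota_1-2)g,\qquad n_0=\iota_0-n+2. \tag{18}$$
Comparison with (17) shows that $2\iota_0/n<3$.

The fraction of $O$ fixed by a reflection is the fraction of its conjugacy class that lies in $H$. Counting the reflections in $H$ gives the following lower bounds.

| Orbit | $2\iota_0/n$ is at least |
|---|---|
| $E_8$, any | $8\cdot57/120$ |
| $E_7$, any | $7\cdot27/63$ |
| $E_6$, $H\ne D_5$ | $6\cdot21/36$ |
| $H_4$, any | $4\cdot45/60$ |
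| $F_4$, $H=A_2\times A_1$ | $2\cdot9/12+2\cdot11/12$ |
| $D_4$, $H=A_1^3$ | $4\cdot9/12$ |

All these bounds are at least 3. The following orbits are left.

| $W$ | $E_6$ | $F_4$ | $B_3$ | $H_3$ | $H_3$ | $H_3$ |
|---|---|---|---|---|---|---|
| $n$ | 27 | 24 | 12 | 12 | 20 | 30 |
| $n_0$ | 11 | 8 | 4 | 2 | 6 | 11 |
| $\iota_1$ | 6 | 6 | 4 | 4 | 8 | 13 |
| $2n/r$ | 9 | 12 | 8 | 8 | $40/3$ | 20 |
| $n+2-2n_0$ | 7 | 10 | 6 | 10 | 10 | 10 |

In each column, (17) and (18) force $g=0$. They also force $m=0$, except for the icosahedron ($H_3$, $n=12$).

For the icosahedron, $m\ge1$ gives $n_\infty\ge6$. Rotations of order 3 or 5 have only four cycles, so $w^2=1$. Then $v$ vanishes on at least eight vertices. This is impossible, because a plane through the centre contains at most four.

So $m=0$ in every column, and $f$ is rational. Since $w$ has no fixed points, $k\le n+2-2n_0$. Since $v$ is nonzero on exactly $k$ points, $k\ge n/r\geq4$. The eigenvalue of $v$ is therefore not real. The real and imaginary parts of $v$ then span a plane, so $k\ge2n/r$.

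By the last two rows, only the icosahedron remains, with $8\le k\le10$. The element orders of $H_3$ give $k=10$.

### 3.6 $G_2$, $B_3$ and $H_3$ cases

*The icosahedron.* Translate $s$ so that $f$ is even. The branches of $f^{-1}$ then sum to zero, so their span contains no nonzero constant. Hence they satisfy the same linear relations as their derivatives, and they equal $(a,x(\lambda))$ with $x=O(\lambda^{1/10})$.

The invariants $A,B,C$ of $x(\lambda)$ are entire in $\lambda$. By their growth, $A$ and $B$ are constant and $C$ is affine. After rescaling $s$, equation (13) gives the row $H_3$.

*The hexagon and the cube.* Let $\chi$ be the character that records whether the two inscribed triangles, or tetrahedra, are exchanged. Then $\delta(\chi)=0$ by (14). In both hexagon cases $\chi(w)=-1$.

For the cube, $\mathbb C^O=1\oplus\chi\oplus V\oplus(V\otimes\chi)$. With $N'$ as in Section 3.4, (14) gives
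$$N'+\operatorname{codim}\chi^w=2,\qquad \dim(V\otimes\chi)^w=N'+m+2g .$$
These equations exclude $\chi(w)=1$. So $w=-w'$, where $w'$ lies in the tetrahedral group $S_4$ and $\dim V^{w'}=1+m+2g$. There are three solutions:

- $w'=1$ and $g=1$. The four cycles of $w$ have the form $\{a,-a\}$.
- $w'$ is a transposition, $g=0$ and $m=1$. There are four 2-cycles, and two have the form $\{a,-a\}$. Since $v$ is nonzero on at least $8/3$ points, $f$ is trigonometric.
- $w'$ is a 3-cycle and $g=m=0$. The cycles have lengths 6 and 2, and $f$ is rational with $k=6$.

In all five cases $\chi$ defines an intermediate double covering of genus zero, branched at $\infty$. So $f=u+y^2$. The function $y$ is odd, because $\chi(-1)=-1$.

The finite poles of $y$ are simple and correspond to the cycles $\{a,-a\}$. They are therefore fixed points of $s\mapsto-s$. In the hexagon cases exactly one fixed point is not a pole, and we translate it to $0$. The odd functions with these poles are those in the rows $G_2$ and $B_3$. This proves Proposition 3.1. ∎

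## 4 Frobenius manifolds related to admissible functions

### 4.1 The models

We prove part 2 of Proposition 2.1, leaving $u+a(s^l+s^{-l})$ to the end. Moving the critical values of $f$ gives a holomorphic family $f_u$. We fix the coordinate $s$ as follows.

- Rational, $k\ge2$: $f=s^k+O(s^{k-2})$.
- Rational, $k=1$: $f=s+O(1)$, and $s=0$ is a pole.
- Trigonometric: $\Lambda=2\pi\mathrm i\mathbb Z$, and $f\sim ae^{ks}$, $f\sim ae^{-k's}$ at the two ends, with the same $a$.
- Elliptic: $\Lambda=\mathbb Z+\tau\mathbb Z$, and $s=0$ is a pole.

Put $\nu=1/k$ in the rational cases and $\nu=0$ otherwise. The normalizations are preserved by $f\mapsto f+c$ and by $f(s)\mapsto cf(c^{-\nu}s)$. So $p=f_u^{-1}$ satisfies the last two equations of (7). Likewise, the functions
$$\eta_i=\sum_{f'(z)=0,\ f(z)=u_i}\frac1{f''(z)}$$
satisfy the last two equations of (6), with $d=1-2\nu$.

At a critical point $z$ over $u_i$ we have $p=z+b_z\sqrt{\lambda-u_i}+\cdots$, where $b_z^2=2/f''(z)$. For fixed $i$, the $b_z^2$ are proportional to the squared distances from the corresponding points of $O$ to the mirror of $r_i$. Since $O$ is a real orbit, their ratios are positive constants. Hence $\eta_i\neq0$, and $b_z$ is a constant multiple of $\sqrt{\eta_i}$.

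Substitute $\lambda=f_u(s)$, and regard $\xi_i=\partial_ip$ and $L_{ij}p$ as functions of $s$. The function $\xi_i$ is regular except for simple poles at the critical points over $u_i$, with residues $-1/f''(z)$. Since $\partial_j\log b_z=\partial_j\log\sqrt{\eta_i}$, these poles cancel in $L_{ij}p$.

So $L_{ij}p$ is entire. It is bounded in genus zero, and its derivative is elliptic in genus one, where it also has period 1. Hence it is constant. The constant is zero:

- for $k\geq2$ in the rational case, $L_{ij}p$ tends to $0$ at infinity;
- when $s=0$ is a pole, $L_{ij}p$ vanishes there;
- in the trigonometric case, its limits at the ends are $-k^{-1}L_{ij}\log a$ and $k'^{-1}L_{ij}\log a$.

Thus $L_{ij}p=0$. For distinct $i,j,k$, the coefficient of $\sqrt{\lambda-u_i}$ in $L_{jk}p=0$ gives $L_{jk}\sqrt{\eta_i}=0$.

At a critical point $z$ over $u_i$ we have $\xi_j'(z)=\partial_j\log b_z$. Therefore
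$$\partial_j\eta_i-\partial_i\eta_j=-2\sum\operatorname{Res}\,\xi_i\,d\xi_j=0 .$$
In genus one, the last equality follows by integrating around a period parallelogram, using $\xi_i(s+1)=\xi_i(s)$ and $\xi_i(s+\tau)=\xi_i(s)+\partial_i\tau$. The same integration applied to $\xi_i\,ds$ gives Rauch's formula
$$\partial_i\tau=2\pi\mathrm i\,\eta_i. \tag{19}$$

So (6) holds and $p$ is a period. The manifold is irreducible because $W$ is, and Lemma 2.1 supplies $F^o$.

Finally, the Chebyshev model has a period of the form $\varrho(u)\cos\theta$. The function $\varrho(u)e^{\mathrm i\theta}$ is a linear combination of its branches. It is therefore a period of the same manifold, and it gives the second dihedral family. ∎

### 4.2 Uniqueness

**Proposition 4.1.** *Let $p$ be a period of an irreducible $F$. Suppose that each $p(t,\cdot)$ is inverse to an admissible function $f_t$ with critical values $u_1,\dots,u_N$. Then the conclusion of Proposition 2.1(3) holds.*

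*Moreover, let $\omega$ be a difference of two branches of $p$ that is independent of $\lambda$. Then $(q,\omega)=0$ for every period $q$ with $q_\lambda\not\equiv0$.*

*Proof.* Near a generic $t$, the monodromy of $f_t$ and the cycles belonging to the ends are constant. So $f_t$ is isomorphic to the model covering by a map that preserves the ends. This means that $p=c(t)p^0+h(t)$.

Odd parts at $u_i$ give $c\rho_i^0=\kappa_i\rho_i$, with nonzero constants $\kappa_i$. Applying $r_j$ gives $\kappa_jG^0_{ij}=\kappa_iG_{ij}$. Both matrices are symmetric and the graph is connected, so all $\kappa_i^2$ are equal. By (10), $\eta=\mathrm{const}\cdot c^2\eta^0$.

The first equation of (6), for both metrics, gives $\eta_i^0\partial_jc=\eta_j^0\partial_ic$. So $c$ is a function of $t_1^0$. For any function $\phi$, direct expansion gives
$$L_{ij}(c\phi)=c\,L^0_{ij}\phi+\phi\,L_{ij}c .$$
Taking $\phi=p^0$, we get $p^0L_{ij}c+L_{ij}h=0$. Since $p^0$ depends on $\lambda$, this gives $L_{ij}c=L_{ij}h=0$. Taking $\phi=1/c$, we then get $L_{ij}^0(1/c)=0$.

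The other equations of (7) give $ec=eh=0$, $Ec=(\nu-\nu^0)c$ and $Eh=\nu h$. By (8), $h$ has zero Hessian for $\eta$, and $1/c$ has zero Hessian for $\eta^0$. This proves (12).

The function $\omega$ is $c$ times an element of the model lattice. By (19) it is a function of $t^0_1$. So $\partial_i\omega/\eta_i$ is a function $b(t)$ that does not depend on $i$. By (7) and (9),
$$(q,\omega)=b\sum_i(\lambda-u_i)\partial_iq=-b\nu q .$$
The left side is constant and $q$ depends on $\lambda$. Hence both sides vanish. ∎

## 5 Meromorphic solutions are admissible

Let $F^o$ be a meromorphic solution and $p$ its period. Put $\Omega=\Gamma p$, let $U$ be the span of $\Omega$, and put $X_t=\mathbb C\setminus\{u_1,\dots,u_N\}$.

We must show that $p_\lambda$ has finitely many branches. This does not follow from the Fuchsian equation for a single $t$. For example, $\cos\sqrt s$ is entire, and its inverse satisfies a Fuchsian equation with reflection monodromy. The proof uses the dependence on $t$.

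### 5.1 The covering and its limits

**Lemma 5.1.** *For each $t$, the map $f_t:f_t^{-1}(X_t)\to X_t$ is a covering. Evaluation $q\mapsto q(t,\lambda)$ is a bijection from $\Omega$ onto its fibre.*

*Proof.* By analytic continuation, $f_t(q(t,\lambda))=\lambda$ for all $q\in\Omega$. The values of the branches form an open subset of the connected set $f_t^{-1}(X_t)$.

This subset is also closed. A limit point $s_*$ has a neighbourhood that maps properly onto a disc, with $s_*$ the only point over the centre. Some branch maps this disc into the neighbourhood, and so takes the value $s_*$.

Suppose that $q,q'\in\Omega$ agree at one point. At nearby points, $q(t,\lambda)=q'(t,\lambda')$ for some $\lambda'$. Applying $f_t$ gives $\lambda'=\lambda$, so $q=q'$. ∎

In particular, $\Omega$ is discrete in $U$. If $p$ were invariant, it would be entire and injective in $\lambda$, hence affine. This is excluded by $F^o_{sss}\not\equiv0$. So $R\subset U$.

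Let $K$ be the set of $\ell\in U$ such that $\ell_\lambda$ is a nonzero limit of scalar multiples of derivatives $\partial_\lambda q_k$, with $q_k\in\Omega$. It contains $\Omega$ and is $\Gamma$-invariant. Taking such limits from $K$ in place of $\Omega$ gives nothing new.

**Lemma 5.2.** *Let $\ell\in K$.*

*(a) The period $\ell$ is not $\Gamma$-invariant. In particular, $\ell\notin R_0$.*

*(b) Suppose that $\ell_\lambda$ has finitely many branches. Then near a generic $t$, the function $\ell(t,\cdot)$ is inverse to an admissible function with critical values $u_1,\dots,u_N$, and $V\cong R/R_0$.*

*Proof.* Fix a generic $t$. By Hurwitz's theorem, $\ell$ is injective on any simply connected domain on which the $q_k$ are injective.

(a) After passing to a subsequence, one $r_i$ moves all the $q_k$. By Lemma 5.1 they are injective on a fixed disc in the variable $\sqrt{\lambda-u_i}$. So $\ell$ is not even in this variable.

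(b) Let $\Sigma$ be the compact Riemann surface of the algebraic function $\ell_\lambda$. The sheets that meet at a point of $\Sigma$ give distinct branches of $\ell_\lambda$. For large $k$ they therefore give distinct branches of $q_k$. By Lemma 5.1, $q_k$ is injective on a slit disc in the local parameter at that point. The same holds for $\ell$.

Hence $d\ell$ has no zeros on $\Sigma$. It is a holomorphic form on a torus, or a form on the sphere with one double pole or two simple poles. Its poles lie over $\lambda=\infty$. So $\lambda$ is a Weierstrass function of $\ell$.

By (a), each $r_i$ moves some branch. It acts on the span of the derivatives as a reflection with root $\partial_\lambda\rho_i$. The group is finite, so the span $V$ of these roots has no invariant vector. Thus $V$ is a nonzero quotient of $R/R_0$, and equals it. A finite group preserving a non-degenerate symmetric form is real, so $W$ is a Coxeter group. ∎

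If $\Omega$ is finite, Lemma 5.2(b) applies to $p$. In the next two lemmas we assume that $\Omega$ is infinite.

### 5.2 The monodromy on $R/R_0$ is finite

**Lemma 5.3.** *The monodromy $\gamma$ along a simple closed curve in $X_t$ has no eigenvalue $\mu$ on $U$ with $|\mu|>1$.*

*Proof.* Suppose that it has one. Choose $q\in\Omega$ and a base point $(t_0,\lambda_0)$ at which the component of $q$ in the generalized $\mu$-eigenspace is nonzero. Put $z_k=(\gamma^kq)(t_0,\lambda_0)$. This sequence is an exponential polynomial in $k$ in which $\mu^k$ occurs.

We may take the curve to be analytic and to pass through $\lambda_0$. Parametrize an annulus around it conformally by $\theta\in\{|\operatorname{Im}\theta|<\varepsilon\}/\mathbb Z$, with $\theta=0$ at $\lambda_0$. Continuation of $q$ gives a function $Q$ on the strip, with $Q(k)=z_k$. The $\gamma^kq$ are distinct, so $Q$ is injective by Lemma 5.1.

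We now pinch the curve. For $|\kappa|<1$, take the Beltrami coefficient $\kappa\,d\bar\theta/d\theta$ on the annulus and $0$ elsewhere. Let $\psi_\kappa$ be the quasiconformal homeomorphism of $\mathbb C$ with this coefficient, fixing $0$ and $1$. Let $\varphi_\kappa$ be the corresponding map for its pull-back by $f_{t_0}$. By the Ahlfors–Bers theorem [1], these maps exist, and their values depend holomorphically on $\kappa$. The function
$$f^\kappa=\psi_\kappa\circ f_{t_0}\circ\varphi_\kappa^{-1}$$
is meromorphic. Put $z_k(\kappa)=\varphi_\kappa(z_k)$.

For small $\kappa$, let $t(\kappa)\in M$ have canonical coordinates $\psi_\kappa(u_i)$. By Lemma 5.1, $f^\kappa$ and $f_{t(\kappa)}$ are coverings of $X_{t(\kappa)}$ with the same monodromy. They are therefore related by a biholomorphism between complements of infinite closed discrete subsets of $\mathbb C$. Such a map is affine. So
$$z_k(\kappa)=A(\kappa)\,(\gamma^kq)\bigl(t(\kappa),\psi_\kappa(\lambda_0)\bigr)+B(\kappa).$$

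Thus, for small $\kappa$, the sequence $z_k(\kappa)$ satisfies the linear recurrence with characteristic polynomial $(x-1)\det(x-\gamma)$. By analyticity it does so for all $|\kappa|<1$. The coefficient of $\mu^k$ is holomorphic in $\kappa$ and nonzero at $0$. Hence, outside a discrete set of $\kappa$,
$$\limsup_{k\to\infty}|z_k(\kappa)|^{1/k}\ge|\mu|. \tag{20}$$

For real $\kappa$, the map $\widetilde Q=\varphi_\kappa\circ Q$ is a univalent holomorphic function of $(\theta+\kappa\bar\theta)/(1+\kappa)$. This variable ranges over a strip of half-width $L=\varepsilon(1-\kappa)/(1+\kappa)$. Bieberbach's inequality gives $|\widetilde Q''/\widetilde Q'|\le4/L$ on the real axis. So $z_k(\kappa)=O(e^{4k/L})$. As $\kappa\to-1$ we have $L\to\infty$, which contradicts (20). ∎

**Lemma 5.4.** *The image $\bar\Gamma$ of $\Gamma$ in $GL(R/R_0)$ is finite.*

*Proof.* We first show that $G$ is real and positive semidefinite. The argument is modelled on R. Howlett's treatment of Coxeter elements [15].

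For $I\subset\{1,\dots,N\}$, the ordered product $\gamma_I$ of the $r_i$ with $i\in I$ is the monodromy along a simple closed curve. Let it act on $\mathbb C^I$ with Gram matrix $G_I$. It acts trivially on the kernel of $\mathbb C^I\to R$. So by Lemma 5.3, all its eigenvalues have modulus at most one. Coxeter's identity states that
$$\det(1-\gamma_I)=\det G_I .$$
For $I=\{i,j\}$ we have $\det\gamma_I=1$. So $4-G_{ij}^2\in[0,4]$, and $G_{ij}$ is real. Every $\gamma_I$ is then real, which gives $\det(1-\gamma_I)\ge0$. Thus all principal minors of $G$ are non-negative. It follows that $\bar\Gamma$ lies in the compact orthogonal group of $\mathbb R^N/\ker G$.

The image of $\Gamma$ in $GL(U)$ is discrete, because it preserves the discrete spanning set $\Omega$. It acts trivially on $R_0$ and on $U/R$. So it lies in an extension of this compact group by a connected unipotent group.

We use L. Auslander's theorem [20, Theorem 8.24]. Project a discrete subgroup of a Lie group to the quotient by a closed connected solvable normal subgroup. The theorem says that the closure of the image has solvable identity component. So the identity component $T$ of the closure of $\bar\Gamma$ is a torus.

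Suppose that $T\ne1$. Choose $X\in\operatorname{Lie}T$ and $i$ with $X\rho_i\ne0$. Then $Y=X-r_iXr_i$ lies in $\operatorname{Lie}T$ and is an infinitesimal rotation of a plane $P$. Each $r_jYr_j$ commutes with $Y$, so either $r_jP=P$ or $r_jP\perp P$. The second option is impossible, because $P$ meets the mirror of $r_j$. By irreducibility, $P$ is the whole space.

The rotations in $\bar\Gamma$ are then generated by the commuting elements $r_ir_j$. One of them has infinite order, and for this pair $|G_{ij}|<2$. On $U$ this element rotates the non-degenerate plane $\langle\rho_i,\rho_j\rangle$ and fixes its orthogonal complement. This contradicts discreteness. So $T=1$, and $\bar\Gamma$ is finite. ∎

### 5.3 End of the proof

Let $\Gamma_0$ be the kernel of $\Gamma\to\bar\Gamma$. It has finite index. For $\gamma\in\Gamma_0$ put $D=\gamma-1$. Then $DU\subset R$, $DR\subset R_0$ and $DR_0=0$, so
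$$\gamma^kq=q+k\,Dq+\tbinom k2D^2q .$$

Let $q\in K$. If $D^2q$ depended on $\lambda$, it would lie in $K\cap R_0$, contrary to Lemma 5.2(a). Therefore $Dq$ either is independent of $\lambda$ or lies in $K$. If $q\in K\cap R$, then $Dq\in R_0$, so the first alternative holds. Hence $q_\lambda$ has finitely many branches for every $q\in K\cap R$.

Suppose that $\ell=\gamma p-p$ depends on $\lambda$ for some $\gamma\in\Gamma_0$. Then $\ell\in K\cap R$ and $\ell\notin R_0$. By Lemma 5.2(b), Proposition 4.1 applies to $\ell$.

Since $R/R_0$ is irreducible, some $\ell'\in\Gamma\ell$ has $(\ell,\ell')\ne0$. The difference $\omega=\gamma^{-1}\ell'-\ell'$ is independent of $\lambda$. So Proposition 4.1 gives
$$0=(p,\omega)=(\gamma p-p,\ell')=(\ell,\ell'),$$
which is a contradiction.

Thus $\Gamma_0$ fixes $p_\lambda$, and $f_t$ is admissible by Lemma 5.2(b). Propositions 3.1 and 4.1 now give parts 1 and 3 of Proposition 2.1. Part 2 was proved in Section 4.1.

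For Corollary 2.1, note that $R/R_0\cong V$. The models have $d^0=1$ or $d^0=1-2/k$, and (12) gives $d=d^0$ or $d=2-d^0$. ∎

## 6 Open solutions related to $H_3$, $A_2^{(1)}$ and $G_2$

### 6.1 $H_3$ case

**Example 6.1.** Put $z=s^2/2$, $A=t^3$ and $B=(t^3)^3-t^2$. Expanding the solution of [21, Proposition 2.1] gives
$$\partial_sF^o_{H_3}=t^1-t^2(t^3)^2+\frac3{10}(t^3)^5-\frac{(z-A)^5(z-5A)+10B(z-A)^3+5B^2}{20z}.$$
So this solution is Jacobi's sextic. By Proposition 2.1, up to (12) it is the only meromorphic solution with $N\geq3$ and non-crystallographic $W$.

### 6.2 $A_2^{(1)}$ case

**Example 6.2.** Let
$$F=\tfrac12(t^1)^2t^3+\tfrac12t^1(t^2)^2-\tfrac1{24}(t^2)^4+t^2e^{t^3}.$$
The superpotential of [10] gives the type $A$ solution
$$F^o_*=t^1s+\tfrac13(t^2)^2+t^2z+\tfrac14z^2-e^{t^3}/z,\qquad z=e^{s+t^3/3},$$
as one checks in (3). Let $z_1,z_2,z_3$ be the roots of
$$t^1+t^2z+\tfrac12z^2+e^{t^3}/z=\lambda,$$
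and put $s_j=\log z_j-t^3/3$. These three functions span the space of periods. Equation (11) is linear, so up to affine terms every solution with $F^o_{ss}\ne0$ is
$$s=\sum c_js_j,\qquad F^o=\sum c_jF^o_*(t,s_j),$$
where the constants $c_j$ are not all equal.

If two of the $c_j$ coincide, this is $F^o_*$ up to scaling and a shift of $s$. Otherwise $\partial s/\partial\lambda$ has six branches. By Section 3.3 and Proposition 2.1, the solution is then not meromorphic.

Take $(c_1,c_2,c_3)=(1,-1,0)/4\mathrm i$, and shift $s$ so that $z_{1,2}=\pm\mathrm i\,xe^{\pm2\mathrm is}$. Vieta's formulas give
$$F^o=t^1s+x\cos2s\,\Bigl(t^2-\tfrac34x\sin2s\Bigr),\qquad x^3\sin2s-t^2x^2+e^{t^3}=0. \tag{21}$$
With $y=t^3-3\log t^2$, the branch with $x=(e^{t^3}/t^2)^{1/2}$ at $s=0$ expands as
$$F^o=t^1s+(t^2)^2\Bigl[e^{y/2}-\tfrac12e^ys-\bigl(2e^{y/2}+\tfrac12e^{3y/2}\bigr)s^2+\bigl(\tfrac43e^y-e^{2y}\bigr)s^3+\cdots\Bigr].$$

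These terms reproduce the coefficients $a_{0,q},\dots,a_{3,q}$ of [21, Proposition 2.2]. The variable is printed there as $t^2-3\log t^3$, but quasihomogeneity requires $y$. Equation (3) with $\alpha=\beta=2$ determines all Taylor coefficients in $s$ from the first two. So (21) is the sum of Sheng's series.

### 6.3 $G_2$ case

**Example 6.3.** In flat coordinates, the trigonometric family of type $G_2$ is the pair
$$F=\tfrac12(t^1)^2t^3+3t^1(t^2)^2-\tfrac12(t^2)^4-4(t^2)^3e^{t^3}+\tfrac32(t^2)^2e^{2t^3}+\tfrac1{64}e^{4t^3},$$
$$F^o=t^1s+\tfrac14e^{2t^3}\sinh2s+2t^2e^{t^3}\sinh s-2(t^2)^2\tanh\tfrac s2 .$$
Here $a_1=e^{t^3}$ and $a_2=t^2$, and (3) reduces to three identities between rational functions of $\cosh s$. Up to normalization, $F$ is the potential of the extended affine Weyl group of type $G_2$ in [10].
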